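# Nonlinear memory in spin-dominated and other precessing inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-dominated waveforms (SDW) of Tápai, Keresztes and Gergely omit the nonlinear memory, although it has the same order as their leading term. We derive the memory of quasicircular precessing black-hole binaries in closed form through second post-Newtonian (2PN) order. For one spin, the result is an elementary function valid at any mass ratio and any ratio of spin to orbital angular momentum. It covers the orbit-dominated stage, the spin-dominated stage and the crossover, away from transitional precession. For two generic spins and a fixed nonresonant mass ratio, we obtain an explicit polynomial. Precession modifies the memory at 1PN order, before the first aligned-spin term. In the spin-dominated limit it reverses the leading quadrupolar memory for tilts between $54.7^\circ$ and $125.3^\circ$.

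## I. Introduction

A compact binary with misaligned spins precesses as it inspirals. Its oscillatory post-Newtonian (PN) amplitudes were obtained through 1.5PN order in Refs. [1,2] and through 2PN order in Ref. [3]. Tápai, Keresztes and Gergely [4] considered mass ratios $\nu\lesssim1/30$, where the larger spin eventually exceeds the orbital angular momentum. They expanded the amplitudes to order $\varepsilon^{3/2}$ in the PN parameter and to first order in $\xi=\nu\varepsilon^{-1/2}$.

These amplitudes leave out the field sourced by the emitted waves themselves [5]. This nonlinear memory accumulates over the whole inspiral and enters at Newtonian order. It is known through 3PN order without spins [6], and through 3.5PN order for aligned spins [7,8].

Much less is known with precession. Ref. [9] noted the absence of an expression for generic spins. The closest earlier results are the numerical evaluations of Talbot et al. [10] and the model of Rosselló-Sastre and Husa [11]. The latter derives the $\ell=2$ memory integrands in terms of the precession angles and integrates them numerically. To our knowledge, no closed form has been given, even at leading order.

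We obtain one through 2PN order. Added to the oscillatory terms of Ref. [3], it completes the precessing amplitude at that order. The memory cannot be found from the spin-dominated stage alone, since it also depends on the earlier stage with $\xi\gg1$. We therefore work without expanding in $\xi$.

Section II states the assumptions. Section III derives the radiation pattern, the one-spin memory, Eqs. (23)–(26), and its SDW limit, Eq. (28). Section IV treats two spins, with the result (35)–(36). Section V concludes, and the Appendix contains the integrals and nonspinning coefficients.

## II. Limits of validity

We set $G=c=m_1+m_2=1$, with $\nu=m_2/m_1\le1$, $\eta=m_1m_2$ and $\delta=m_1-m_2$. Both bodies are black holes. Define

$$\mathbf a_i=\mathbf S_i/m_i,\quad \mathbf a_\pm=\mathbf a_1\pm\mathbf a_2,\quad \mathbf S=\mathbf S_1+\mathbf S_2,\quad \boldsymbol\sigma=m_2\mathbf a_1+m_1\mathbf a_2 ,$$

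so that $\delta\,\mathbf a_-=\mathbf S-\boldsymbol\sigma$.

Let $\mathbf L$ be the orbit-averaged canonical orbital angular momentum and $\mathbf J=\mathbf L+\mathbf S$. Subscripts $L$ and $\perp$ denote components along and orthogonal to $\mathbf L$. With $\omega$ the mean angular velocity about $\mathbf L$, put $v=\omega^{1/3}$ and $\varepsilon=v^2$. This $\varepsilon$ agrees with that of Ref. [4] at leading order.

A convenient PN variable is $u=\eta/L$. The known circular-orbit relation [1,12] is

$$\frac vu=1+\lambda_2v^2+\lambda_3v^3+(\lambda_4+\lambda_4^S)v^4, \tag{1}$$

where

$$\lambda_2=\tfrac32+\tfrac\eta6,\quad \lambda_3=-\tfrac56(4S+3\sigma)_L,\quad \lambda_4=\tfrac{27}8-\tfrac{19\eta}8+\tfrac{\eta^2}{24},\quad \lambda_4^S=a_{+L}^2-\tfrac12a_{+\perp}^2 .$$

We assume an adiabatic quasicircular inspiral from infinite separation, where the memory is set to zero. Remainders are meant in the usual PN sense. By 2PN accuracy we mean an error $O(v^5)$ relative to $\eta v^2/D$, where $D$ is the distance to the source.

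*One spin.* Take $S_1=m_1^2\chi$ and $S_2=0$, and write $a=m_1\chi$. Let $\kappa$ and $\alpha$ be the angles from $\mathbf L$ to $\mathbf S$ and to $\mathbf J$. Then

$$y\equiv\frac SL=\frac{\chi u}{\nu},\qquad e^{2i\alpha}=\frac{1+ye^{i\kappa}}{1+ye^{-i\kappa}} . \tag{2}$$

We require $\kappa\le\kappa_{\max}<\pi$. This bounds $L/J$ and excludes transitional precession [13]. The remainders are then uniform in $\nu$, $\chi$ and $y$. The SDW regime is $y\simeq\chi/\xi\gg1$.

*Two spins.* Here $\nu<1$ is held fixed as $v\to0$, subject to a nonresonance condition stated in Sec. IV.

Write the energy flux per solid angle in the direction $\mathbf N$ as $F_Nf(\mathbf N)/4\pi$, with $F_N=\frac{32}5\eta^2v^{10}$. The memory part of $h_+-ih_\times=\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$ is [6]

$$h^{\rm mem}_{\ell m}=\frac{4\sqrt{\mathcal N_\ell}}{D}\int_{-\infty}^t dt\,F_N\int d^2N\,f\,Y^*_{\ell m},\qquad \mathcal N_\ell=\frac{(\ell-2)!}{(\ell+2)!}. \tag{3}$$

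Terms of $f$ that oscillate at the orbital frequency contribute only from 2.5PN order [6]. We therefore average $f$ over an orbit, but not over a precession cycle.

## III. Spin-dominated waveforms with memory

### A. Radiation pattern to 2PN order

We keep both spins in this subsection. With separation $\mathbf x=r\mathbf n$, the spin Hamiltonian is [14]

$$H_S=\frac{\mathbf L\cdot\mathbf S_e}{r^3}+\frac{\eta}{2r^3}\left[3(\mathbf a_+\cdot\mathbf n)^2-a_+^2\right],\qquad \mathbf S_e=2\mathbf S+\tfrac32\boldsymbol\sigma . \tag{4}$$

Nonspinning amplitudes begin at relative order $v^0$ in the even orbital harmonics and $v$ in the odd ones. Spin terms begin at $v^3$ and $v^2$, respectively. Different harmonics do not interfere in the average. The spin dependence of $f$ through $v^4$ thus needs only the moments [1]

$$\begin{aligned}
I_{ij}&=\eta x^{\langle i}x^{j\rangle}+\tfrac\eta3\left[5x^{\langle i}(\dot{\mathbf x}\times\boldsymbol\sigma)^{j\rangle}-4\dot x^{\langle i}(\mathbf x\times\boldsymbol\sigma)^{j\rangle}\right],\\
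J_{ij}&=-\eta x^{\langle i}K^{j\rangle},\qquad \mathbf K=\delta\,\mathbf x\times\dot{\mathbf x}-\tfrac32\mathbf a_-,\\
I_{ijk}&=-\eta\delta\,x^{\langle i}x^jx^{k\rangle},\qquad J^{\rm spin}_{ijk}=2\eta\,x^{\langle i}x^j\sigma^{k\rangle}.
\end{aligned}\tag{5}$$

Here $\mathbf x=\mathbf x_{\rm cov}+\frac12\dot{\mathbf x}\times\boldsymbol\sigma$ is the canonical separation, which changes the covariant coefficient 8 in $I_{ij}$ to 5. The intrinsic quadrupoles of the holes are constant over an orbit at this order.

*The orbit.* The first term of Eq. (4) gives a circular orbit orthogonal to $\mathbf L$, of radius $v^{-2}(1-v^3S_{eL}/3)$. Its plane turns with angular velocity $v^6\mathbf S_{e\perp}$.

For the second term, measure the orbital phase $\phi$ from $\mathbf a_{+\perp}$. Let $\rho$ and $\varphi$ be the fractional radial and the angular displacement. The linearized equations are

$$\begin{aligned}
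\ddot\rho-3\omega^2\rho-2\omega\dot\varphi&=\tfrac32\omega^2v^4\left(\tfrac12a_{+\perp}^2-a_{+L}^2+\tfrac32a_{+\perp}^2\cos2\phi\right),\\
\ddot\varphi+2\omega\dot\rho&=\tfrac32\omega^2v^4a_{+\perp}^2\sin2\phi ,
\end{aligned}\tag{6}$$

with the quasicircular solution

$$\rho=\tfrac14v^4\left(2a_{+L}^2-a_{+\perp}^2-a_{+\perp}^2\cos2\phi\right),\qquad \varphi=-\tfrac18v^4a_{+\perp}^2\sin2\phi . \tag{7}$$

The normal acceleration is $-3a_{+L}\,\mathbf a_{+\perp}\cdot\mathbf n/r^4$. It equals the Coriolis acceleration $2r\omega\,\mathbf w_{SS}\cdot\mathbf n$ in a plane turning with $\mathbf w_{SS}=-\frac32v^7a_{+L}\mathbf a_{+\perp}$. The mean of $\mathbf x\times\dot{\mathbf x}$ is tilted from the normal of that plane by $\mathbf w_{SS}/2\omega$. The normal is therefore $\hat{\mathbf L}-\mathbf w_{SS}/2\omega$. The total turning rate is $\mathbf w=v^6\mathbf S_{e\perp}+\mathbf w_{SS}$.

*The mass quadrupole.* Choose axes with $\mathbf e_z=\hat{\mathbf L}$, and put $\mathbf e=(\mathbf e_x+i\mathbf e_y)/2$ and $A_c=A_x+iA_y$. Substituting the orbit in Eq. (5), the second harmonic of $I_{ij}$ is the symmetric trace-free part of

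$$\eta v^{-4}e^{-2i\phi}\left[(1+\gamma)\,\mathbf e\mathbf e-d_{0c}\,\hat{\mathbf L}\mathbf e+\tfrac18v^4a_{+c}^2\,\hat{\mathbf L}\hat{\mathbf L}\right], \tag{8}$$

where

$$\gamma=-\tfrac23v^3(2S+\sigma)_L+v^4\lambda_4^S,\qquad \mathbf d_0=\tfrac16v^3\boldsymbol\sigma_\perp+\tfrac34v^4a_{+L}\mathbf a_{+\perp}. \tag{9}$$

The middle term tilts the emission axis by $\mathbf d_0$. Since $\mathbf w\times\mathbf e=\frac i2w_c\hat{\mathbf L}$, taking $n$ inertial time derivatives changes this tilt to $\mathbf d_n=\mathbf d_0+n\mathbf w/2\omega$. In particular,

$$\mathbf d_3=v^3\left(3\mathbf S+\tfrac{29}{12}\boldsymbol\sigma\right)_\perp-\tfrac32v^4a_{+L}\mathbf a_{+\perp}. \tag{10}$$

*The pattern.* Let $\mathbf N$ have polar angles $(\vartheta,\Phi)$ in this frame, and put $\bar{\mathbf m}=(\mathbf e_\vartheta-i\mathbf e_\Phi)/\sqrt2$. Define

$$\mu=\cos\vartheta,\quad s=\sin\vartheta,\quad b=\tfrac12(1+\mu),\quad \tilde A=A_ce^{-i\Phi},\quad A_P=\mathbf A_\perp\cdot\mathbf N,$$

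and $Q_\pm=2a_{\pm P}^2-s^2a_{\pm\perp}^2$. For a real vector, $\sqrt2\,\mathbf A\cdot\bar{\mathbf m}=-sA_L+\mu\,{\rm Re}\tilde A-i\,{\rm Im}\tilde A$. The relevant part of the strain is

$$D(h_+-ih_\times)=\bar m^i\bar m^j\left[2\ddot I_{ij}+\tfrac23\dddot I_{ijk}N^k+\tfrac{8i}3\ddot J_{ij}+i\dddot J_{ijk}N^k\right]. \tag{11}$$

Write its time derivative as $4i\eta v^5\sum_kkH_ke^{-ik(\phi-\Phi)}$, so that $f=\frac58\sum_kk^2|H_k|^2$. Apart from higher nonspinning terms, Eqs. (5)–(11) give

$$\begin{aligned}
H_1&=ib\left[\tfrac1{16}\delta v\,s(5+\mu)+\tfrac{1}{\sqrt2}v^2\,\mathbf a_-\cdot\bar{\mathbf m}\right],\\
H_2&=(1+\gamma)b^2+sb\,\tilde d_3+\tfrac23v^3b\left(b\,\boldsymbol\sigma\cdot\mathbf N+\sqrt2s\,\boldsymbol\sigma\cdot\bar{\mathbf m}\right)+\tfrac18v^4s^2\tilde a_+^2 .
\end{aligned}\tag{12}$$

The negative harmonics obey $|H_{-k}(\mathbf N)|=|H_k(-\mathbf N)|$. Hence $f$ is even in $\mathbf N$, and only even $\ell$ occur. Its leading term is

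$$f^N=\tfrac5{16}(1+6\mu^2+\mu^4)=1+\tfrac{10}7P_2(\mu)+\tfrac1{14}P_4(\mu).$$

Its spin part $f^S$ is $5/4$ times the even part of

$$\begin{aligned}
&b^2\left[\tfrac1{16}\delta v^3(5+\mu)(\mu a_{-P}-s^2a_{-L})+\tfrac14v^4\left(a_-^2-(\mathbf a_-\cdot\mathbf N)^2\right)\right]\\
&+8b^4\gamma+8b^3d_{3P}+\tfrac83v^3b^3\left[2b(3\mu-2)\sigma_L+(1+3\mu)\sigma_P\right]+v^4b^2Q_+ .
\end{aligned}$$

Collecting terms,

$$\begin{aligned}
f^S={}&\tfrac{5v^3}{256}\Big[-\tfrac13(143+774\mu^2+107\mu^4)S_L-(59+126\mu^2-185\mu^4)\sigma_L\\
&\qquad+\mu(581+199\mu^2)S_P+\mu(587+361\mu^2)\sigma_P\Big]\\
&+\tfrac{5v^4}{16}\Big[(1+6\mu^2+\mu^4)(2a_{+L}^2-a_{+\perp}^2)-6\mu(3+\mu^2)a_{+L}a_{+P}\\
&\qquad+(1+\mu^2)\left(Q_++\tfrac14a_-^2-\tfrac14(\mathbf a_-\cdot\mathbf N)^2\right)\Big].
\end{aligned}\tag{13}$$

Let $f_0$ be the average of $f$ over the sphere. Its spin part is

$$f_0^S=-\tfrac14v^3(11S+5\sigma)_L+v^4\left(2a_{+L}^2-a_{+\perp}^2+\tfrac1{16}a_{-L}^2+\tfrac7{96}a_{-\perp}^2\right). \tag{14}$$

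This reproduces the known spin-orbit, spin-spin, quadrupole and self-spin luminosities [1,15].

### B. Secular evolution

Energy balance gives $F_Nf_0\,dt=-\omega\,dL$. The change of binding energy due to tilt drift is of relative order $v^6$. Thus

$$F_Nf\,dt=\eta\,u\,du\;W,\qquad W=(v/u)^3f/f_0 . \tag{15}$$

The 1.5PN tail cancels in this ratio. The spin part of $W$ is $f^S+(3\lambda_3u^3+3\lambda_4^Su^4-f_0^S)f^N$.

To separate it into spherical harmonics, use

$$\mu^2=\tfrac13(1+2P_2),\qquad \mu^4=\tfrac1{35}(7+20P_2+8P_4),$$

$$\mu=\tfrac13P_2',\qquad \mu^3=\tfrac17P_2'+\tfrac2{35}P_4',\qquad 1+\mu^2=\tfrac8{21}P_2''+\tfrac2{105}P_4'',$$

and $(\mathbf a\cdot\mathbf N)^2=\mu^2a_L^2+2\mu a_La_P+\frac12(Q+s^2a_\perp^2)$. The part of degree $\ell$ is

$$\begin{aligned}
W_\ell={}&(q_{\ell0}+2q_{\ell1}u^2+3q_{\ell2}u^4)P_\ell\\
&+u^3\left[(A^SS+A^\sigma\sigma)_LP_\ell+(B^SS+B^\sigma\sigma)_PP_\ell'\right]\\
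&+u^4\sum_\pm\left[(C_1^\pm a_{\pm L}^2+C_2^\pm a_{\pm\perp}^2)P_\ell+C_3^\pm a_{\pm L}a_{\pm P}P'_\ell+C_4^\pm Q_\pm P''_\ell\right].
\end{aligned}\tag{16}$$

The nonspinning coefficients $q_{\ell n}$, for $\ell=2,4,6,8$, follow from Ref. [6] and are given in the Appendix. In particular, $q_{20}=10/7$ and $q_{40}=1/14$. The spin coefficients vanish for $\ell>4$, and the others are listed below.

| $\ell$ | $A^S$ | $A^\sigma$ | $B^S$ | $B^\sigma$ |
|---|---|---|---|---|
| 2 | −1355/96 | −1905/224 | 2915/672 | 3245/672 |
| 4 | −65/96 | 85/224 | 199/896 | 361/896 |

| $\ell,\pm$ | $C_1^\pm$ | $C_2^\pm$ | $C_3^\pm$ | $C_4^\pm$ |
|---|---|---|---|---|
| 2, + | 30/7 | −15/7 | −15/7 | 5/42 |
| 2, − | −15/112 | −5/168 | −25/336 | −5/336 |
| 4, + | 3/14 | −3/28 | −3/28 | 1/168 |
| 4, − | −5/224 | 5/1344 | −1/112 | −1/1344 |

The tilt $\kappa$ is constant in Ref. [4], but radiation reaction changes it at 1.5PN order. This drift is known [16–18], and we rederive it in our variables. The needed spin terms of the angular momentum flux come from

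$$\mathcal G_i=\epsilon_{ijk}\left(\tfrac25\ddot I_{jl}\dddot I_{kl}+\tfrac{32}{45}\ddot J_{jl}\dddot J_{kl}\right).$$

The mass quadrupole emits angular momentum along an axis tilted by $(\mathbf d_2+\mathbf d_3)/2$. The current quadrupole contributes $\frac{v^4}{36}[(K_L^2+2K_\perp^2)\hat{\mathbf L}-K_L\mathbf K_\perp]$ to $\omega\boldsymbol{\mathcal G}/F_N$, and $\frac{v^4}{216}(6K_L^2+7K_\perp^2)$ to $f_0$. Hence

$$\begin{aligned}
\omega\boldsymbol{\mathcal G}/F_N&=\left(f_0+\tfrac5{96}v^4a_{-\perp}^2\right)\hat{\mathbf L}+\mathbf g,\\
\mathbf g&=v^3\left(\tfrac{61}{24}\mathbf S+2\boldsymbol\sigma\right)_\perp-v^4\left(\tfrac98a_{+L}\mathbf a_{+\perp}+\tfrac1{16}a_{-L}\mathbf a_{-\perp}\right).
\end{aligned}\tag{17}$$

The $5/96$ term agrees with the radiation-reaction spin torque in Eq. (32) of Ref. [18].

Now specialize to one spin. Differentiate $J^2=L^2+S^2+2LS\cos\kappa$, using $\dot{\mathbf J}=-\boldsymbol{\mathcal G}$ and energy balance:

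$$LS\frac{d\cos\kappa}{dt}=-\frac{F_N}\omega\left[\mathbf S\cdot\mathbf g+\tfrac5{96}v^4a^2\sin^2\kappa\,(L+S\cos\kappa)\right]. \tag{18}$$

With $\kappa_0$ the tilt at infinite separation, integration gives

$$\kappa=\kappa_0+\sin\kappa_0\left(k_3au^3-\tfrac{109}{384}a^2u^4\cos\kappa_0\right),\qquad k_3=\frac{244m_1+197m_2}{288}. \tag{19}$$

An omitted flux term of relative order $v^5$, including horizon absorption, changes $\cos\kappa$ and $\ln S$ by at most $O(v^5(1+1/y))$. The leading memory depends on these quantities through

$$\sin^2\alpha=\frac{y^2\sin^2\kappa}{1+2y\cos\kappa+y^2}.$$

Its derivatives with respect to them are $O(y^2/(1+y)^2)$. The resulting error is therefore uniformly $O(v^5)$.

The test-mass limit checks the in-plane tilts, which do not affect Eq. (14). In Kerr, the angular action obeys $L^2=L_z^2+Q_C-\frac12\chi^2v^2\sin^2\kappa$ per unit mass squared, where $Q_C$ is the Carter constant. Thus $Y\equiv L_z/\sqrt{L_z^2+Q_C}=\cos\kappa\,(1-\frac14\chi^2v^4\sin^2\kappa)$, and Eq. (19) gives

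$$\frac{dY}{d\ln v}=-\tfrac{61}{24}\chi v^3(1-Y^2)\left(1-\tfrac{13}{244}\chi vY\right). \tag{20}$$

This is the result of black-hole perturbation theory [16,19].

### C. The memory waveform for one spin

The orbit average of Eq. (4) makes $\mathbf L$ and $\mathbf S$ rotate about $\mathbf J$ at the rate

$$\Omega=Jv^6\left[2+\tfrac32\nu-\tfrac32\chi v\cos\kappa+O(v^2)\right]. \tag{21}$$

The ratio of the precession time to the inspiral time is $O(v^3L/J)$. Each integration by parts over the precession phase therefore gains a factor $v^3$, uniformly in $y$.

We must first account for the motion of $\hat{\mathbf J}$, which is also $O(v^3)$. Take a triad with $\mathbf e_3=\hat{\mathbf J}$ and $\mathbf e_1$ along the part of $\mathbf L$ orthogonal to $\mathbf J$. By Eq. (17), its angular velocity is $\Omega\mathbf z$, where

$$\mathbf z=\mathbf e_3-\zeta\mathbf e_2,\qquad \zeta=\frac{\boldsymbol{\mathcal G}\cdot\mathbf e_1}{J\Omega}=O(v^3). \tag{22}$$

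Then $\dot{\mathbf z}=-\dot\zeta\mathbf e_2$. Since $\mathbf e_2$ rotates at the rate $\Omega$, one integration by parts shows that $\mathbf z$ is constant up to $O(v^6)$. It is the initial direction of $\mathbf J$, and we use it as the polar axis.

The pattern is even under $\mathbf e_2\to-\mathbf e_2$. A rotation through $\zeta$ about $\mathbf e_1$ changes it, at first order, by an odd function, which has zero azimuthal average. The $m=0$ part can therefore be computed about $\hat{\mathbf J}$ with error $O(v^6)$. By the addition theorem, the azimuthal average of $W_\ell$ is $W_\ell(\hat{\mathbf J})P_\ell(\cos\theta)$.

Equation (3) now gives the secular memory, in the polarization basis $(\mathbf e_\theta,\mathbf e_\phi)$:

$$h_+^{\rm sec}=\frac{4\sin^2\theta}{D}\sum_{\ell=2,4,6,8}\mathcal N_\ell\,\mathcal E_\ell\,P_\ell''(\cos\theta),\qquad h_\times^{\rm sec}=0, \tag{23}$$

where $\mathcal E_\ell=\eta\int_0^u u\,W_\ell(\hat{\mathbf J})\,du$.

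For $m\ne0$ the integrand carries $e^{-im\phi_p}$, where $\phi_p$ is the azimuth of $\mathbf L$. This is the same precession phase that enters the oscillatory waveform. Integration by parts gives the precessional memory,

$$h^{\rm prec}_{\ell m}=\frac{16\pi i\sqrt{\mathcal N_\ell}\;q_{\ell0}}{(2\ell+1)\,m}\,\frac{F_N}{\Omega D}\,Y^*_{\ell m}(\alpha,\phi_p),\qquad \ell=2,4. \tag{24}$$

It is $O(v^3)$ relative to $\eta v^2/D$. Corrections to the pattern or to Eq. (21) affect it at $O(v^5)$. The angle $\zeta$ and the remaining integral affect it at $O(v^6)$. The full memory is $h^{\rm sec}+h^{\rm prec}$.

To evaluate $\mathcal E_\ell$, set $\mu=\cos\alpha$, $a_{\pm P}=a\sin\kappa\sin\alpha$ and $Q_\pm=a_{\pm P}^2$ in Eq. (16). The drift (19) matters only in the leading term. By Eq. (2),

$$Z_\ell\equiv\sin\kappa\,\partial_\kappa P_\ell(\cos\alpha)=-\sin^2\alpha\,\cos(\kappa-\alpha)\,P'_\ell(\cos\alpha).$$

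From here on, $\alpha(y)$ and $Z_\ell$ are evaluated at $\kappa=\kappa_0$. Write $c_0=\cos\kappa_0$, $s_0=\sin\kappa_0$ and $C_j=C_j^++C_j^-$. Since $y$ is proportional to $u$, every integral is an average of the form

$$\langle g\rangle_n=\frac{n+2}{y^{n+2}}\int_0^y x^{n+1}g(\alpha(x))\,dx .$$

We obtain the main result:

$$\boxed{\;\mathcal E_\ell=\frac{\eta u^2}2\Big[q_{\ell0}\langle P_\ell\rangle_0+q_{\ell1}u^2\langle P_\ell\rangle_2+\tfrac25au^3\langle U_\ell\rangle_3+u^4\left\langle q_{\ell2}P_\ell+\tfrac13a^2V_\ell\right\rangle_4+O(u^5)\Big]\;} \tag{25}$$

Here the Legendre polynomials have argument $\cos\alpha$, and

$$\begin{aligned}
U_\ell={}&(m_1A^S+m_2A^\sigma)c_0P_\ell+(m_1B^S+m_2B^\sigma)s_0\sin\alpha\,P'_\ell+k_3q_{\ell0}Z_\ell,\\
V_\ell={}&(C_1c_0^2+C_2s_0^2)P_\ell+C_3c_0s_0\sin\alpha\,P_\ell'+C_4s_0^2\sin^2\alpha\,P''_\ell-\tfrac{109}{384}q_{\ell0}c_0Z_\ell .
\end{aligned}\tag{26}$$

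Each integrand is a finite combination of $e^{2ij\alpha}$ with $|j|\le4$. Equation (A1) evaluates all these averages in terms of rational functions of $y$, the angle $\alpha$ and $\ln(J/L)$. For example, the leading quadrupole is fixed by $\langle P_2\rangle_0=1-\frac32\langle\sin^2\alpha\rangle_0$, with

$$\langle\sin^2\alpha\rangle_0=s_0^2-\frac{4c_0s_0^2}y+\frac{2s_0}{y^2}\left(\sin3\kappa_0\,\ln\frac JL-\alpha\cos3\kappa_0\right) \tag{27}$$

and $J/L=(1+2c_0y+y^2)^{1/2}$.

For $y\ll1$ this gives $\langle P_2\rangle_0\simeq1-\frac34S_\perp^2v^2/\eta^2$. At fixed mass ratio, precession thus enters at 1PN order, whereas aligned spins enter at 1.5PN order. For $y\gg1$, the logarithm generically produces a term $\xi^2\ln\xi$. The memory is therefore not a power series in $\xi$.

### D. The spin-dominated regime

For large $y$ we have $\alpha=\kappa_0-s_0/y+O(y^{-2})$. Splitting the integral at $x=1$ gives

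$$\langle g\rangle_n=g(\kappa_0)-\frac{n+2}{n+1}\,\frac{s_0}y\,g'(\kappa_0)+O(y^{-2}\ln y).$$

Insert this in Eq. (25), use $1/y=(\xi/\chi)(v/u)$, and eliminate $u$ with Eq. (1). At fixed $\chi>0$,

$$\begin{aligned}
\frac{2\mathcal E_\ell}{\eta\varepsilon}={}&(p_{\ell0}+p_{\ell1}\varepsilon+p_{\ell2}\varepsilon^2)P_\ell+\frac\xi\chi s_0^2P'_\ell\left[2p_{\ell0}+\left(p_{\ell0}+\tfrac43p_{\ell1}\right)\varepsilon\right]\\
&+\chi\varepsilon^{3/2}X^{(3)}_\ell+\chi^2\varepsilon^2X^{(4)}_\ell+O\!\left(\varepsilon^{3/2}\xi,\ \xi^2\ln\xi,\ \varepsilon^{5/2}\right).
\end{aligned}\tag{28}$$

The polynomials now have argument $c_0$. The $p_{\ell n}$ are the nonspinning coefficients of Eq. (A2), and the nonzero spin terms are

$$\begin{aligned}
X^{(3)}_2&=\tfrac{1303}{336}c_0P_2+\tfrac{1261}{1008}s_0^2P_2',\\
X^{(3)}_4&=\tfrac{23}{112}c_0P_4+\tfrac{1303}{20160}s_0^2P_4',\\
X^{(4)}_2&=\left(\tfrac{355}{504}s_0^2-\tfrac{165}{112}c_0^2\right)P_2-\tfrac{2435}{4032}c_0s_0^2P_2'+\tfrac5{144}s_0^4P_2'',\\
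X^{(4)}_4&=\left(\tfrac{149}{4032}s_0^2-\tfrac{53}{672}c_0^2\right)P_4-\tfrac{515}{16128}c_0s_0^2P_4'+\tfrac1{576}s_0^4P_4''.
\end{aligned}\tag{29}$$

The precessional part (24) is of order $\varepsilon^{3/2}\xi$ in this regime.

The leading term missing from the SDW is thus

$$h_+^{\rm sec}=\frac{2\eta\varepsilon}D\sin^2\theta\left[\tfrac5{28}P_2(c_0)+\tfrac1{672}(7\cos^2\theta-1)P_4(c_0)\right]. \tag{30}$$

At $\kappa_0=0$ the bracket is the familiar $(17+\cos^2\theta)/96$. Its quadrupolar part is negative for $c_0^2<1/3$. For a polar orbit the bracket is $-(23-\cos^2\theta)/256$. Seen from $\theta=\pi/2$, this memory has the opposite sign to the aligned one and about half its size.

When these terms are added to oscillatory amplitudes, the running tilt (19) should be used in the latter. Those amplitudes usually refer to the covariant Newtonian normal, whose orbit average is $\hat{\mathbf L}+v^3(\mathbf S+\boldsymbol\sigma/4)_\perp$. This follows by adding the tilt $v^3\mathbf S_{e\perp}/2$ of the turning plane and the tilt $-v^3\boldsymbol\sigma_\perp/2$ from the coordinate shift below Eq. (5).

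## IV. The memory for two generic spins

Fix $\nu<1$. Then $\alpha=O(v)$, and at leading order the spins precess at the rates

$$\Omega_1=(2+\tfrac32\nu)Lv^6,\qquad \Omega_2=(2+\tfrac3{2\nu})Lv^6 .$$

Through $O(v^4)$, the pattern and the direction of $\mathbf L$ contain finitely many integer combinations of the two precession phases. We assume that no nontrivial one is stationary, which excludes finitely many mass ratios.

Oscillating terms then gain a factor $v^3$ on integration, and $\hat{\mathbf J}$ is fixed up to an $O(v^4)$ oscillation. The only oscillating term of $W$ that survives at 2PN order is the $m=\pm1$ term linear in $\alpha$. For $m=0$ we need only the precession-cycle averages of $\sin^2\alpha$ and $\sin^4\alpha$, which we denote by overbars.

Let $z_i$ and $T_i$ be the limits of $S_{iL}$ and $S_{i\perp}^2$ at infinite separation. Put

$$z=z_1+z_2,\quad T=T_1+T_2,\quad \Pi=\mathbf S_{1\perp}\cdot\mathbf S_{2\perp},\quad \Pi_1=\frac{m_1z_1T_2-m_2z_2T_1}\delta .$$

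The orbit-averaged equations from Eq. (4) conserve $J$, $L$ and $a_{+L}$. The last is also conserved by leading-order radiation reaction [20,21]. Corrections to this description change the averaged tilts at $O(v^3)$, and hence the memory at $O(v^5)$. We may therefore write

$$S_{1L}=z_1+m_1\Delta/\delta,\qquad S_{2L}=z_2-m_2\Delta/\delta,$$

with $L\Delta+\mathbf S_1\cdot\mathbf S_2$ constant over a precession cycle.

The same equations make $d(\mathbf S_1\cdot\mathbf S_2)/dt$ a constant multiple of $\hat{\mathbf L}\cdot(\mathbf S_1\times\mathbf S_2)$. The square of this triple product is

$$\Gamma=S_1^2S_2^2-(\mathbf S_1\cdot\mathbf S_2)^2-S_1^2S_{2L}^2-S_2^2S_{1L}^2+2(\mathbf S_1\cdot\mathbf S_2)S_{1L}S_{2L}.$$

The second time derivative of $\mathbf S_1\cdot\mathbf S_2$ has zero mean. So does $d\Gamma/d(\mathbf S_1\cdot\mathbf S_2)$, which gives

$$\delta L\,\overline\Pi=\overline{m_1S_{1L}S_{2\perp}^2-m_2S_{2L}S_{1\perp}^2+\Pi\,(m_2S_{1L}-m_1S_{2L})}. \tag{31}$$

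At leading order, $\Delta-\overline\Delta=-\Pi/L$, $\overline{\Pi^2}=T_1T_2/2$ and $\overline\Pi=\Pi_1/L$.

The precession-averaged inspiral obeys $dJ/dL=\overline{\cos\alpha}$ [21]. Together with $J^2-L^2=2L(z+\overline\Delta)+\overline{S^2}$, this implies $2L\,d\overline\Delta/dL=-d\overline{S^2}/dL$. Since $\overline{S^2}=z^2+T+2\Pi_1/L+O(L^{-2})$, we find $\overline\Delta=-\Pi_1/2L^2$ at leading order.

One iteration of Eq. (31), and the constancy of the spin magnitudes, now give

$$\begin{aligned}
\overline\Pi&=\frac{\Pi_1}L+\frac1{L^2}\left[\frac{\Pi_1(m_2z_1-m_1z_2)}\delta-\frac{\eta T_1T_2}{\delta^2}\right],\\
\overline{S_{1\perp}^2+S_{2\perp}^2}&=T+\frac1{L^2}\left[\frac{\Pi_1(m_1z_1-m_2z_2)}\delta-\frac{(1-2\eta)T_1T_2}{2\delta^2}\right],
\end{aligned}\tag{32}$$

up to $O(L^{-3})$. Using $\sin^2\alpha=S_\perp^2/J^2$ and $J^2=(L+z)^2+T+O(L^{-1})$,

$$\overline{\sin^2\alpha}=\frac T{L^2}+\frac{\Sigma_3}{L^3}+\frac{\Sigma_4}{L^4},\qquad \overline{\sin^4\alpha}=\frac{T^2+2T_1T_2}{L^4}, \tag{33}$$

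where

$$\begin{aligned}
\Sigma_3&=2(\Pi_1-zT),\\
\Sigma_4&=\Pi_1\left[\frac{(1+m_2)z_1-(1+m_1)z_2}\delta-4z\right]-\frac{(1+2\eta)T_1T_2}{2\delta^2}+(3z^2-T)T .
\end{aligned}\tag{34}$$

Put $\Lambda=\ell(\ell+1)$. Then $P_\ell'(1)=\Lambda/2$, and

$$P_\ell(\cos\alpha)=1-\tfrac\Lambda4\sin^2\alpha+\tfrac{\Lambda(\Lambda-6)}{64}\sin^4\alpha+\dots$$

Also $A_P=\mathbf A_\perp\cdot\mathbf S_\perp/J$ at $\mathbf N=\hat{\mathbf J}$. Integrating Eq. (16) with $L=\eta/u$, the secular memory is Eq. (23) with

$$\begin{aligned}
\frac{2\mathcal E_\ell}{\eta u^2}={}&q_{\ell0}\left[1-\frac{\Lambda T}{8L^2}-\frac{\Lambda\Sigma_3}{10L^3}-\frac{\Lambda\Sigma_4}{12L^4}+\frac{\Lambda(\Lambda-6)(T^2+2T_1T_2)}{192L^4}\right]\\
&+q_{\ell1}u^2\left(1-\frac{\Lambda T}{6L^2}\right)+q_{\ell2}u^4\\
&+\frac{2u^3}5\left[A^Sz+A^\sigma\left(\nu z_1+\frac{z_2}\nu\right)\right]+\frac{\Lambda u^3}{6L}\left[B^ST+B^\sigma\left(\nu T_1+\frac{T_2}\nu\right)\right]\\
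&+\frac{u^4}3\sum_\pm\left[C_1^\pm\left(\frac{z_1}{m_1}\pm\frac{z_2}{m_2}\right)^2+C_2^\pm\left(\frac{T_1}{m_1^2}+\frac{T_2}{m_2^2}\right)\right]+O(u^5).
\end{aligned}\tag{35}$$

For the precessional part, linearize Eq. (24) in the tilt $-(\mathbf S_{1\perp}+\mathbf S_{2\perp})/L$ of the orbit. Each spin carries its own frequency, so

$$h^{\rm prec}_{\ell1}=-h^{{\rm prec}\,*}_{\ell,-1}=\frac{4iq_{\ell0}F_N}{DL}\sqrt{\frac{\pi\Lambda\mathcal N_\ell}{2\ell+1}}\;\sum_{j=1,2}\frac{S_{jx}-iS_{jy}}{\Omega_j}, \tag{36}$$

where $x$ and $y$ now label inertial axes orthogonal to the initial $\mathbf J$.

## V. Concluding remarks

We have obtained the nonlinear memory of precessing quasicircular inspirals through 2PN order. For one spin, Eqs. (23)–(26) hold without restrictions on $\nu$ or $\xi$. Their SDW limit supplies a term absent from the earlier waveform at leading order. Equations (35) and (36) cover two generic spins.

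The calculation does not cover the merger or transitional precession. The two-spin expansion is not uniform near equal masses, near the excluded resonances, or as $\nu\to0$. In those cases, Eqs. (3) and (13), with the nonspinning pattern of Ref. [6], still give the 2PN memory as a time integral along the trajectory. For aligned spins, Ref. [8] reaches a higher PN order than ours.

## Appendix: Explicit integrals and coefficients

The Fourier coefficients needed in Eq. (25) follow from

$$P_\ell(\cos\alpha)=4^{-\ell}\sum_{k=0}^\ell\binom{2k}k\binom{2\ell-2k}{\ell-k}e^{i(\ell-2k)\alpha}.$$

Put $\tau=1+ye^{-i\kappa_0}$, so that $\ln\tau=\ln(J/L)-i\alpha$. Equation (2) becomes $e^{2i\alpha}=e^{2i\kappa_0}+(1-e^{2i\kappa_0})/\tau$. Use $\tau$ as the integration variable and expand binomially. For $j\ge0$,

$$\begin{aligned}
\langle e^{2ij\alpha}\rangle_n={}&\frac{n+2}{(\tau-1)^{n+2}}\sum_{k=0}^j\binom jke^{2i(j-k)\kappa_0}(1-e^{2i\kappa_0})^k\\
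&\times\sum_{p=0}^{n+1}\binom{n+1}p(-1)^{n+1-p}\,\frac{\tau^{p-k+1}-1}{p-k+1}.
\end{aligned}\tag{A1}$$

The last fraction means $\ln\tau$ when $p=k-1$. Negative $j$ follow by complex conjugation.

In the normalization of Eq. (23), Favata's nonspinning memory [6] is $\mathcal E_\ell=\frac12\eta\varepsilon\,p_\ell$, where $p_\ell=p_{\ell0}+p_{\ell1}\varepsilon+p_{\ell2}\varepsilon^2$ and

$$\begin{aligned}
p_2&=\tfrac{10}7\left[1+\left(-\tfrac{4075}{4032}+\tfrac{67\eta}{48}\right)\varepsilon+\left(-\tfrac{151877213}{67060224}-\tfrac{123815\eta}{44352}+\tfrac{205\eta^2}{352}\right)\varepsilon^2\right],\\
p_4&=\tfrac1{14}\left[1+\left(-\tfrac{180101}{29568}+\tfrac{27227\eta}{1056}\right)\varepsilon+\left(\tfrac{2201411267}{158505984}-\tfrac{34829479\eta}{432432}+\tfrac{844951\eta^2}{27456}\right)\varepsilon^2\right],\\
p_6&=-\tfrac{4195}{177408}\left[\left(1-\tfrac{3612\eta}{839}\right)\varepsilon+\left(-\tfrac{45661561}{6342840}+\tfrac{101414\eta}{2517}-\tfrac{48118\eta^2}{839}\right)\varepsilon^2\right],\\
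p_8&=\tfrac{75601-452070\eta+733320\eta^2}{8895744}\,\varepsilon^2 .
\end{aligned}\tag{A2}$$

Re-expanding with Eq. (1) gives $\mathcal E_\ell=\frac12\eta u^2(q_{\ell0}+q_{\ell1}u^2+q_{\ell2}u^4)$, where

$$q_{\ell0}=p_{\ell0},\qquad q_{\ell1}=p_{\ell1}+2\lambda_2p_{\ell0},\qquad q_{\ell2}=p_{\ell2}+4\lambda_2p_{\ell1}+(2\lambda_4+5\lambda_2^2)p_{\ell0}. \tag{A3}$$

Differentiating this expression with respect to $u$ gives the first line of Eq. (16).
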